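\documentclass[11pt]{amsart}

\usepackage{amssymb,enumerate,url}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal F}
\newcommand{\NB}{\mathcal N}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ip}[1]{\langle #1 \rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Elementary paths with fixed diagonal]{Elementary paths of projections and idempotents with fixed diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Giol, Kovalev, Larson, Nguyen and Tener proved that the complex projections with diagonal $1/2$ form a pathwise connected set, and that so do the complex idempotents with any given diagonal. We give short proofs of both theorems by elementary linear algebra. The argument for projections covers every constant diagonal, and so proves the homotopy theorem for complex unit-norm tight frames as well.
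\end{abstract}

\maketitle

\section{Introduction}

Unit vectors $x_1,\dots,x_k$ in $\C^n$ form a \emph{unit-norm tight frame} if the $n\times k$ matrix $X$ having them as columns satisfies
\[
XX^*=\frac{k}{n}\,\id .
\]
Let $\F_{k,n}^{\C}$ be the set of these frames. Larson conjectured in 2002 that it is pathwise connected, and the first cases were settled by Dykema and Strawn~\cite{DS}. The normalized Gram matrix $\frac nk X^*X$ is a projection whose diagonal entries all equal $n/k$, which leads to the following statement.

\begin{thm}\label{proj}
Let $1\le n\le k$. Any two projections in $M_k(\C)$ with constant diagonal $n/k$ can be joined by a path of such projections. The set $\F_{k,n}^{\C}$ is also pathwise connected.
\end{thm}

The case $k=2n$ is the first main theorem of Giol, Kovalev, Larson, Nguyen and Tener~\cite[Theorem~1.1]{GKLNT}, who derived it from Halmos's description of a pair of subspaces~\cite{Hal}. Cahill, Mixon and Strawn~\cite{CMS} obtained the general case by lifting paths from the polytope of eigensteps. Needham and Shonkwiler~\cite{NS} then deduced it, for arbitrary norms and frame operators, from Atiyah's theorem on the level sets of a momentum map~\cite{At}. See~\cite{BKNS,Mare} for recent work on the topology of spaces of frames.

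Our proof is an induction on $k$. We keep the projection fixed and move the orthonormal basis, which reaches the Fourier basis in three steps. A reader interested only in the diagonal $1/2$ may go directly to Section~\ref{half}, where polar decomposition settles that case in one paragraph.

Write $E(x)$ for the diagonal part of a square matrix $x$. The second main theorem of~\cite{GKLNT} drops self-adjointness and allows any diagonal.

\begin{thm}[{\cite[Theorem~1.2]{GKLNT}}]\label{idem}
Let $d\in M_n(\C)$ be diagonal. Any two idempotents $q_0,q_1\in M_n(\C)$ with $E(q_0)=E(q_1)=d$ can be joined by a path of idempotents with diagonal $d$.
\end{thm}

The only earlier proof known to us is the one in~\cite[Sections~6--7]{GKLNT}. It determines the diagonals compatible with a given range, shrinks the relative commutant of the range projection, removes an analytic subset from the Grassmannian, and lifts paths by continuous right inverses. We retain its plan of first moving to a generic position, but use a simpler notion of genericity: the first column should have no zero below the diagonal. Row and column operations achieve this. For such matrices an explicit similarity, taken from Borobia's proof~\cite{Bo} of a theorem of Fillmore~\cite{Fi}, resets the diagonal to $d$. We may therefore ignore the diagonal while choosing a path, and correct it afterwards. None of the four ingredients above is needed.

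Theorems~\ref{proj} and~\ref{idem} are proved in Sections~\ref{secproj} and~\ref{secidem}, independently of each other and of the cited literature. In Section~\ref{secext} we extend Theorem~\ref{idem} to arbitrary similarity classes of matrices of size at least $3$.

\section{Preliminaries}

\subsection{Flat vectors}

Call a vector in $\C^k$ \emph{flat} if each of its coordinates has modulus $k^{-1/2}$. The Fourier basis $(f_1,\dots,f_k)$, given by $f_l(m)=k^{-1/2}e^{2\pi i lm/k}$, is an orthonormal basis of flat vectors. The next lemma is a form of the familiar criterion for closing a polygon with given sides.

\begin{lemma}\label{polygon}
If $v\in\C^k$ is a unit vector with $|v(m)|^2\le 1/2$ for all $m$, then $v$ is orthogonal to a flat vector.
\end{lemma}

\begin{proof}
Let $a_1\ge\dots\ge a_k$ be the moduli of the coordinates. Since $a_1^2\le a_2^2+\dots+a_k^2$, we have
\[
0\le a_2-a_3+a_4-\cdots\le a_1\le a_2+a_3+\dots+a_k .
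\]
By the intermediate value theorem, $|\zeta_2a_2+\dots+\zeta_ka_k|=a_1$ for some $\zeta_2,\dots,\zeta_k$ on the unit circle. Hence the coordinates of $v$ can be multiplied by unimodular numbers so that their sum vanishes.
\end{proof}

\subsection{Shears}

Let $e_{ij}$ be the matrix units of $M_n(\C)$. For $i\ne j$ and $t\in\C$, the \emph{shear}
\[
S_{ij}^t(x)=(\id+te_{ij})\,x\,(\id-te_{ij})
\]
is the similarity that adds $t$ times row $j$ to row $i$ and then subtracts $t$ times column $i$ from column $j$. In particular,
\begin{equation}\label{shear}
E\bigl(S_{ij}^t(x)\bigr)=E(x)+t\,x_{ji}\,(e_{ii}-e_{jj}).
\end{equation}
We say that $S_{ij}^t$ is \emph{admissible} for $x$ if $x_{ji}=0$. In that case $s\mapsto S_{ij}^{st}(x)$, $0\le s\le1$, is a path of similar matrices from $x$ to $S_{ij}^t(x)$ along which the diagonal does not change.

\section{Projections with constant diagonal}\label{secproj}

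\subsection{Proof of Theorem~\ref{proj}}

Let $h$ be a self-adjoint operator on a complex Hilbert space of dimension $k\ge1$. A vector $v$ is \emph{null} if $\ip{hv,v}=0$. A \emph{null basis} is an ordered orthonormal basis of null vectors, and $\NB(h)$ denotes the set of null bases.

\begin{prop}\label{null}
If $\tr h=0$, then $\NB(h)$ is nonempty and pathwise connected.
\end{prop}

\begin{proof}
Choose orthonormal coordinates in which $h=\diag(\lambda_1,\dots,\lambda_k)$. Every flat vector is null, so $\NB(h)$ contains the Fourier basis. If $h=0$, as happens when $k=1$, then $\NB(h)$ is the unitary group, which is pathwise connected.

Let $h\ne0$ and argue by induction on $k$. The compression of $h$ to the orthogonal complement of an orthonormal family of null vectors again has trace zero. So the induction hypothesis gives two facts:
\begin{enumerate}[(i)]
\item every orthonormal pair of null vectors extends to a null basis;
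\item two null bases that share a vector in the same position are joined by a path in $\NB(h)$.
\end{enumerate}

Let $(v_1,\dots,v_k)$ be a null basis, and choose $i$ with $|\lambda_i|$ maximal. Every null unit vector $v$ satisfies
\[
|\lambda_i|\,|v(i)|^2=\Bigl|\sum_{m\ne i}\lambda_m|v(m)|^2\Bigr|\le|\lambda_i|\bigl(1-|v(i)|^2\bigr),
\]
so $|v(i)|^2\le1/2$. Thus the unitary matrix with columns $v_1,\dots,v_k$ has no entry of squared modulus greater than $1/2$ in row $i$, and it has at most one in each of the other $k-1$ rows. Some column $v_j$ therefore has none. By Lemma~\ref{polygon}, $v_j$ is orthogonal to a flat vector $w$.

Fix $l\ne j$. By (i) and (ii), we can move our basis to one with $v_j$ in position $j$ and $w$ in position $l$. Next, a path of diagonal unitaries starting at $\id$ carries $w$ to $f_l$. These unitaries commute with $h$, so they take null bases to null bases. We now have $f_l$ in position $l$, and (ii) joins this basis to the Fourier basis.
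\end{proof}

\begin{proof}[Proof of Theorem~\ref{proj}]
Let $p_0$ be the projection of $\C^k$ onto its first $n$ coordinates and let $h=p_0-\frac nk\id$, so that $\tr h=0$. Identify a basis with the matrix having it as columns. A unitary $u$ then lies in $\NB(h)$ exactly when $E(u^*p_0u)=\frac nk\id$. A projection with this diagonal has rank $n$, hence is of the form $u^*p_0u$. So these projections form a continuous image of $\NB(h)$. The same is true of $\F_{k,n}^{\C}$, under the map that keeps the first $n$ rows of $\sqrt{k/n}\,u$. This map is onto because $n$ orthonormal rows can be completed to a unitary matrix.
\end{proof}

\begin{rmk}
Compressing to the complement of a null vector is the classical way to construct a null basis (see~\cite{Fi}), and the Fourier basis corresponds to the well-known harmonic frames. The statement of Proposition~\ref{null} is also known: it is the constant-diagonal case of the connectedness of the fibers of the Schur--Horn map. See~\cite{At} and~\cite[Lemma~2.1]{Tam}, where the version for unitary matrices is attributed to Markus and Tam.
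\end{rmk}

\subsection{Explicit paths for diagonal $1/2$}\label{half}

Here is a separate proof for $k=2n$. The projections in $M_{2n}(\C)$ with diagonal $1/2$ have rank $n$. So they are exactly the matrices $Y^*Y$, where $Y=(y_1\ \ y_2)$ consists of two $n\times n$ blocks satisfying
\begin{equation}\label{blocks}
y_1y_1^*+y_2y_2^*=\id,\qquad E(y_1^*y_1)=E(y_2^*y_2)=\tfrac12\id .
\end{equation}
Each $y_j$ is square, so $y_j=u_j(y_j^*y_j)^{1/2}$ with $u_j$ unitary. For $0\le t\le1$ put $y_j(t)=u_j\bigl((1-t)y_j^*y_j+\tfrac t2\id\bigr)^{1/2}$. Then
\[
y_j(t)^*y_j(t)=(1-t)y_j^*y_j+\tfrac t2\id,\qquad
y_j(t)y_j(t)^*=(1-t)y_jy_j^*+\tfrac t2\id,
\]
so \eqref{blocks} holds for all $t$. This path runs from $Y$ to $(u_1\ \ u_2)/\sqrt2$. Every pair of unitaries gives a solution of~\eqref{blocks} in this way, and $U(n)\times U(n)$ is pathwise connected. \qed

\medskip

The resulting path of projections is the one used in~\cite[Section~3]{GKLNT}. What is gained by following $Y$ instead of $Y^*Y$ is that the two-subspace decomposition and the comparison of kernel dimensions become unnecessary.

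\begin{rmk}
For $n\ge2$ the argument also applies to projections in $M_{2n}(\R)$, with the device of~\cite[Remark~3.2]{GKLNT}. The final projection depends only on $u_1^*u_2\in O(n)$, so we need just one projection from which both components of $O(n)$ can be reached. Take the direct sum of $n$ copies of $\frac12\left(\begin{smallmatrix}1&1\\1&1\end{smallmatrix}\right)$. The first two columns of $y_1$ are then equal, so $y_1$ is singular and $u_1$ can be chosen with either determinant.
\end{rmk}

\section{Connectedness of idempotents with given diagonal}\label{secidem}

Call $x\in M_n(\C)$ \emph{full} if the entries $x_{21},\dots,x_{n1}$ are all nonzero.

\begin{lemma}\label{fill}
Every idempotent $q\ne0,\id$ can be joined to a full one by a path of idempotents with diagonal $E(q)$.
\end{lemma}

\begin{proof}
\emph{Step 1: creating one nonzero entry.} Suppose that $q_{21}=\dots=q_{n1}=0$. Then $q=\left(\begin{smallmatrix}\alpha&r\\0&b\end{smallmatrix}\right)$ with $\alpha\in\{0,1\}$ and $b$ idempotent. Since $0<\tr q<n$, we have $b\ne\alpha\,\id$, so $bc=(1-\alpha)c$ for some column $c\ne0$. The matrices
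\[
\begin{pmatrix}\alpha&(1-t)r\\0&b\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}\alpha&0\\tc&b\end{pmatrix},
\qquad 0\le t\le1,
\]
are idempotents with diagonal $E(q)$. After following these two segments, we may assume that $q_{i1}\ne0$ for some $i\ge2$.

\emph{Step 2: copying it.} Suppose that $q_{j1}=0$ for some $j\ge2$. Then $S_{1j}^t$ is admissible and leaves the first column unchanged. With $t=q_{ij}/q_{i1}$ it makes the $(i,j)$ entry zero. Now $S_{ji}^1$ is admissible, and its only effect on the first column is to replace the zero in row $j$ by $q_{i1}$. Repeat this for each remaining zero below the diagonal in the first column.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{idem}]
Idempotents with diagonal $d=\diag(d_1,\dots,d_n)$ have rank $\tr d$, so they are all similar. If this rank is $0$ or $n$, then $q_0=q_1$. Otherwise, by Lemma~\ref{fill}, we may assume that $q_0$ and $q_1$ are full.

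We first join them without regard to the diagonal, as in the usual proof that $GL_n(\C)$ is connected. Write $q_1=gq_0g^{-1}$ and put
\[
g_z=(1-z)\,\id+zg,\qquad q_z=g_zq_0g_z^{-1}\qquad(z\in\C).
\]
The determinant of $g_z$ and the $(j,1)$ entries of $q_z$, $j\ge2$, are rational functions of $z$ that are finite and nonzero at $0$ and $1$. Let $z$ travel from $0$ to $1$ in $\C$, avoiding their finitely many zeros and poles. Then $q_z$ is a path of full matrices similar to $q_0$.

It remains to correct the diagonal, which we do as in~\cite[Lemma~5]{Bo}. For a full matrix $x$ with $\tr x=\tr d$, set
\[
R(x)=S_{1n}^{t_n}\circ\dots\circ S_{12}^{t_2}(x),\qquad t_j=\frac{x_{jj}-d_j}{x_{j1}} .
\]
None of these shears changes $x_{21},\dots,x_{n1}$. By~\eqref{shear}, the $(j,j)$ entry of $R(x)$ is therefore $d_j$ for every $j\ge2$, and the trace forces the $(1,1)$ entry to be $d_1$. Moreover, $R(x)$ is similar to $x$, depends continuously on $x$, and equals $x$ when $E(x)=d$. Hence $R(q_z)$ is a path of idempotents with diagonal $d$ from $q_0$ to $q_1$.
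\end{proof}

\section{Extension to similarity classes}\label{secext}

Once $q_0$ and $q_1$ are known to be similar and nonscalar, the preceding proof uses idempotence only in Step~1 of Lemma~\ref{fill}. Replacing that step gives the following result.

\begin{thm}\label{classes}
Let $n\ge3$. Two similar matrices in $M_n(\C)$ with the same diagonal can be joined, within their similarity class, by a path of matrices with that diagonal.
\end{thm}

\begin{proof}
The scalar case is trivial. So let $x$ be nonscalar with $x_{21}=\dots=x_{n1}=0$. It suffices to make one of these entries nonzero by admissible shears. If $x$ is diagonal, choose $j$ with $x_{jj}\ne x_{11}$. The shear $S_{j1}^1$ makes the $(j,1)$ entry equal to $x_{11}-x_{jj}$.

Otherwise some column $l\ne1$ has a nonzero off-diagonal entry. By Step~2 of Lemma~\ref{fill}, with $l$ in the role of $1$, we may assume that all off-diagonal entries of column $l$ are nonzero. If we still have $x_{21}=\dots=x_{n1}=0$, choose $j\notin\{1,l\}$. The admissible shear $S_{1j}^t$ with $t=-x_{1l}/x_{jl}$ makes the $(1,l)$ entry zero and leaves the $(j,1)$ and $(j,l)$ entries unchanged. Then $S_{l1}^1$ is admissible, and it makes the $(j,1)$ entry equal to $-x_{jl}\ne0$.
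\end{proof}

\begin{rmk}
The restriction $n\ge3$ is needed. The nonzero nilpotents in $M_2(\C)$ form one similarity class, and those with zero diagonal are the nonzero multiples of $e_{12}$ and of $e_{21}$.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{At}
M.~F. Atiyah, \emph{Convexity and commuting Hamiltonians}, Bull. London Math. Soc. \textbf{14} (1982), 1--15.

\bibitem{BKNS}
S.~A. Ballas, F.~Karabatman, T.~Needham and C.~Shonkwiler, \emph{The equal-norm Grassmannian: topology and applications to frame fields}, preprint (2026), arXiv:2610.38669.

\bibitem{Bo}
A.~Borobia, \emph{Fillmore theorem for integers}, arXiv:1704.08037 (2017).

\bibitem{CMS}
J.~Cahill, D.~G. Mixon and N.~Strawn, \emph{Connectivity and irreducibility of algebraic varieties of finite unit norm tight frames}, SIAM J. Appl. Algebra Geom. \textbf{1} (2017), 38--72.

\bibitem{DS}
K.~Dykema and N.~Strawn, \emph{Manifold structure of spaces of spherical tight frames}, Int. J. Pure Appl. Math. \textbf{28} (2006), 217--256.

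\bibitem{Fi}
P.~A. Fillmore, \emph{On similarity and the diagonal of a matrix}, Amer. Math. Monthly \textbf{76} (1969), 167--169.

\bibitem{GKLNT}
J.~Giol, L.~V. Kovalev, D.~Larson, N.~Nguyen and J.~E. Tener, \emph{Projections and idempotents with fixed diagonal and the homotopy problem for unit tight frames}, Oper. Matrices \textbf{5} (2011), 139--155; arXiv:0906.0139.

\bibitem{Hal}
P.~R. Halmos, \emph{Two subspaces}, Trans. Amer. Math. Soc. \textbf{144} (1969), 381--389.

\bibitem{Mare}
A.-L. Mare, \emph{Flag manifolds, spaces of frames, and connectedness properties}, preprint (2026), arXiv:2609.17203.

\bibitem{NS}
T.~Needham and C.~Shonkwiler, \emph{Symplectic geometry and connectivity of spaces of frames}, Adv. Comput. Math. \textbf{47} (2021), Paper No.~5.

\bibitem{Tam}
T.-Y. Tam, \emph{Path lifting for the Schur--Horn map}, preprint (2026), arXiv:2612.03004.

\end{thebibliography}

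\end{document}
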